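\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{Thm}[subsection]{Theorem}
\newtheorem{Lem}[subsection]{Lemma}
\newtheorem{Prop}[subsection]{Proposition}
\numberwithin{equation}{section}

\newcommand{\BA}{\mathbb A}
\newcommand{\BC}{\mathbb C}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\CJ}{\mathcal J}
\newcommand{\CK}{\mathcal K}
\newcommand{\CM}{\mathcal M}
\newcommand{\CW}{\mathcal W}
\newcommand{\fg}{\mathfrak g}
\newcommand{\oZ}{\mathring Z}
\newcommand{\tA}{\widetilde A}
\newcommand{\gen}{\mathrm{gen}}
\newcommand{\tw}{\mathrm{twisted}}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\CT}{CT}

\title{Tau functions and the character of twisted zastava}
\author{Claude}
\date{Autonomous unpublished manuscript}

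\begin{document}

\begin{abstract}
We give a short proof of the theorem of Braverman and Finkelberg that the
characters of twisted zastava spaces satisfy the fermionic recursion, and
hence solve the $q$-difference Toda equations. The terms of the recursion
are the graded pieces of the filtration by defect, which we compute using
matrix coefficients of the basic representation. Normality comes out of the
same computation. We also give an algebraic proof that the $q$-Whittaker
functions are the characters of twisted Weyl modules.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Twisted zastava and the fermionic formula}
Let $\check\fg$ be a simple complex Lie algebra with simple roots
$\alpha_i$, $i\in I$, and let $Y_+$ be the monoid they generate. We
normalize the invariant form so that $d_i=(\alpha_i,\alpha_i)/2$ equals $1$
for short roots. Put $q_i=q^{d_i}$, and
$(q)_\gamma=\prod_i(q_i;q_i)_{c_i}$ for $\gamma=\sum c_i\alpha_i\in Y_+$.
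Here $(x;q)_n=\prod_{0\le s<n}(1-q^sx)$. The {\em fermionic recursion}
\begin{equation}\label{E:ferm}
\CJ_0=1,\qquad
\CJ_\alpha=\sum_{0\le\beta\le\alpha}
\frac{q^{(\beta,\beta)/2}z^{\beta}}{(q)_{\alpha-\beta}}\,\CJ_\beta
\end{equation}
has a unique solution in rational functions $\CJ_\alpha(q,z)$, and also in
power series in $q$. By \cite{ferm}, its generating function is an
eigenfunction of the quantum difference Toda system of \cite{Et,Sev}.

Braverman and Finkelberg \cite{BF} attach to $\alpha\in Y_+$ a reduced
affine scheme $Z^\alpha$ with an action of a torus $T\times\Gm$, the
{\em twisted zastava space} (see Section~\ref{SS:zastava}). For simply
laced $\check\fg$ it is the usual space of based quasimaps. The purpose of
this note is to give a simple proof of their main theorem
\cite[Theorem~4.2]{BF}, for all $\check\fg$ and all $\alpha$.

\begin{Thm}\label{T:main}
The character of the $T\times\Gm$-module $\BC[Z^\alpha]$ is $\CJ_\alpha$.
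Moreover, $Z^\alpha$ is irreducible and normal.
\end{Thm}

\subsection{The $q$-Whittaker functions}\label{SS:whit}
Let $X$ be the weight lattice and $W$ the Weyl group. For $\lambda\in X$
write $(\alpha_i,\lambda)=d_i\lambda_i$. The Toda system assigns to
$f\in\BC[X]^W$ a difference operator $\CM_f$ acting on functions on $X$.
The $q$-Whittaker functions are elements $\Psi_\lambda\in\BC(q)[X]$,
$\lambda\in X$, such that
\begin{itemize}
\item[a)] $\Psi_\lambda=0$ unless $\lambda$ is dominant;
\item[b)] $\Psi_0=1$;
\item[c)] $\CM_f\Psi=f(z)\Psi$ for all $f\in\BC[X]^W$.
\end{itemize}
For dominant $\lambda$ put $b_\lambda=\prod_i(q_i;q_i)_{\lambda_i}$. Let
$\CW^\tw(\lambda)$ and $D^\tw(\lambda)$ be the global and the local twisted
Weyl modules, and let $H_\lambda$ be the $q$-Hermite polynomial (see
Section~\ref{SS:known}). In \cite{BF} the existence of $\Psi$ and the
following formulas are deduced from Theorem~\ref{T:main} and a vanishing
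theorem on quasimaps' spaces \cite[Theorem~4.5, Corollary~1.4]{BF}; the
uniqueness is left there as a conjecture. We give a proof which involves no
geometry.

\begin{Thm}\label{T:whit}
Conditions {\rm a), b), c)} have a unique solution. For dominant $\lambda$
it satisfies $b_\lambda\Psi_\lambda=H_\lambda$. Consequently,
$\Psi_\lambda=\ch\CW^\tw(\lambda)$ and
$b_\lambda\Psi_\lambda=\ch D^\tw(\lambda)$.
\end{Thm}

\subsection{Idea of the proof of Theorem~\ref{T:main}}
Adding defect gives maps $Z^\beta\times\BA^{\alpha-\beta}\to Z^\alpha$. We
filter functions on $Z^\alpha$ by their vanishing on the images of these
maps. The $\beta$-th graded piece should consist of the multiples of an
equation $F_\beta$ of the boundary of $Z^\beta$, and this is exactly what
\eqref{E:ferm} says. Matrix coefficients of the basic representation show
that the graded pieces of $\BC[Z^\alpha]$ are at least this large. Dividing
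by $F_\beta$ shows that the graded pieces of its {\em normalization} are at
most as large as the recursion predicts. The two bounds can only be
compatible if both are equalities.

Apart from the structure theory of semisimple groups, the proof uses the
openness of the Birkhoff big cell and textbook facts about integrable
modules. It uses none of the results of \cite{BF11,BF}.

\subsection{Earlier work}
The proof in \cite{BF} extends the simply laced argument of \cite{BF11}. It
derives the normality of $Z^\alpha$ from that of twisted affine Schubert
varieties, extracts an equation of the boundary as a root of its untwisted
analogue, and computes the discrepancy of a resolution by twisted stable
maps to show that the singularities are rational. The recursion then follows
by localization. In the simply laced case Labelle \cite{La} and
Muthiah--Weekes \cite{MW2} obtain \eqref{E:ferm} quickly from the monopole
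formula. This rests on the identification of zastava with the positive part
of a Coulomb branch \cite[\S3]{BFN}, which takes normality as an input. For
Coulomb branches with foldings or symmetrizers see \cite[\S4]{BFN} and
\cite{NW}.

Several of our ingredients have predecessors. The boundary equation was
constructed from the determinant line bundle in \cite[\S4]{BF11}, and
sections of this bundle on zastava are the basis of Mirkovi\'c's
construction, see \cite{MYZ}. Our functions $\tau_f$ play the role of the
fundamental monopole operators, whose behaviour under adding defect was
determined in \cite{MW1}. The filtration is a geometric counterpart of the
ones used for principal subspaces in \cite{FS} and in the introduction to
\cite{ferm}. The coordinates of Lemma~\ref{L:gen} go back to \cite{FKMM}.
In Section~\ref{S:whit}, the sum \eqref{E:Phi} is the one produced by
localization in \cite{BF12}. Its vanishing is akin to the Weyl symmetry of
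fermionic forms, proved in \cite{Mo} by means of quiver varieties; we deduce
it from a count of abelian groups in the manner of \cite{Ha,CL}.

We do not reprove the results of \cite{BF} on rational singularities and on
the Borel--Weil--Bott theorem. They are not needed here.

\subsection{Plan of the paper}
Section~\ref{S:setup} fixes notation. Section~\ref{S:geom} describes the
generic points of $Z^\alpha$ and constructs the tau functions.
Theorem~\ref{T:main} is proved in Section~\ref{S:ferm}.
Section~\ref{S:whit} contains the proof of Theorem~\ref{T:whit}, and is
independent of Sections~\ref{S:geom} and~\ref{S:ferm}.

\section{Setup and notations}\label{S:setup}

\subsection{Foldings}
Write $\check\fg=(\fg')^\sigma$, where $\fg'$ is simple and simply laced,
and $\sigma$ is a diagram automorphism of order $d\in\{1,2,3\}$ such that no
two vertices in one orbit are adjacent. Let $I'$ be the set of vertices.
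Then $I$ is the set of orbits, and $d_i=d/|i|$. We choose a vertex $k_i$ in
each orbit $i$.

Let $G'\supset N_-,T',N_+$ be the simply connected group with its triangular
decomposition. For $k\in I'$ we have the Chevalley generators $e_k,f_k$, the
simple coroot $h_k\colon\Gm\to T'$, and the fundamental representation $V_k$
with highest vector $v_k$. The isomorphism $\sigma\colon V_k\to V_{\sigma k}$
is normalized by $\sigma v_k=v_{\sigma k}$. Let $\chi_k$ be the additive
character of $N_-$ given by the coefficient of $f_k$ in $\log u$.

Put $T=(T')^\sigma$, so that $X=X^*(T)$. The simple roots of $G'$ in the
orbit $i$ restrict to $\alpha_i$, and every nonzero weight of $T$ in $\fg'$
is a root of $\check\fg$. We regard $Y_+$ as a subset of $X$; thus our
$z^\alpha$ is the $z^{\alpha^*}$ of \cite{BF}.

\subsection{Loops}
Let $\CK=\BC((t^{-1}))$, and let $\zeta$ be a primitive $d$-th root of
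unity. The automorphism $\varsigma$ of $G'(\CK)$ is defined by
$(\varsigma g)(t)=\sigma(g(\zeta^{-1}t))$. We denote by $G_1$ the group of
$\varsigma$-invariant $g\in G'[[t^{-1}]]$ with $g(\infty)=1$, and by
$N_1,T_1$ its subgroups of loops with values in $N_-,T'$.

For $\alpha=\sum a_i\alpha_i\in Y_+$ let $\BA^\alpha$ be the space of
collections $P=(P_i)_{i\in I}$, where $P_i$ is a monic polynomial of degree
$a_i$ in $t^{d_i}$. We identify $P$ with the loop
\[
P=\prod_{i\in I}\ \prod_{0\le r<|i|}h_{\sigma^rk_i}\bigl(P_i(\zeta^{-r}t)\bigr)
\in T'(\CK)^\varsigma,
\]
and define polynomials $p_k$, $k\in I'$, by $Pv_k=p_kv_k$. The loop
corresponding to $P_i=t^{d_ia_i}$ is denoted by $t^\alpha$. Note that
$Pt^{-\alpha}\in T_1$.

\subsection{Twisted zastava}\label{SS:zastava}
A based quasimap to the flag variety of $G'$ is a collection of polynomials
$\phi_k\in V_k[t]$ satisfying the Pl\"ucker relations, with leading
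coefficients the prescribed nonzero multiples of $v_k$. The space $Z^\alpha$
is the reduced scheme of $\varsigma$-fixed based quasimaps with
$\deg\phi_k=d_ia_i$ for $k\in i$. Near $t=\infty$ such a collection lies in
the big cell $N_-T'\cdot(v_k)_k$. Hence
\begin{equation}\label{E:Z}
Z^\alpha=\{(P,u)\in\BA^\alpha\times N_1:\ \phi_k:=uPv_k\in V_k[t]
\text{ for all }k\in I'\}.
\end{equation}
The orbit map $N_-\to\bigoplus_kV_k$ is a closed embedding. So $u$ is a
rational function of $t$, and the coefficients of $(P,\log u)$ and of
$(\phi_k)$ are polynomials in one another. In particular:
\begin{equation}\label{E:generators}
\BC[Z^\alpha]\text{ is generated by }\BC[\BA^\alpha]
\text{ and the polynomial functions on }N_1.
\end{equation}

The torus $T$ acts by conjugation and $\Gm$ by loop rotation. As in
\cite{BF}, the signs are such that $\ch\BC[\BA^\alpha]=1/(q)_\alpha$, and
the coefficient of $\log u$ at $t^{-m}$ times a vector of weight $-\theta$
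has character $q^mz^\theta$. All the generators have positive degree in $q$.

Finally, $\oZ^\alpha\subset Z^\alpha$ is the open set of points without
defect, that is, those for which no $\phi_k$ has a zero on $\BA^1$.

\section{Geometric properties of twisted zastava}\label{S:geom}

\subsection{Adding defect}
For $0\le\beta\le\alpha$ consider the equivariant map
\[
\iota_\beta\colon Z^\beta\times\BA^{\alpha-\beta}\to Z^\alpha,\qquad
(P,u,R)\mapsto(PR,u).
\]
If $\beta<\alpha$, its image is disjoint from $\oZ^\alpha$.

\begin{Lem}\label{L:strat}
$Z^\alpha$ is the union of the sets
$\iota_\beta(\oZ^\beta\times\BA^{\alpha-\beta})$, $0\le\beta\le\alpha$.
\end{Lem}

\begin{proof}
Divide each $\phi_k$ by the greatest common divisor $r_k$ of its
coordinates. By invariance, $r_{\sigma k}(t)$ is proportional to
$r_k(\zeta^{-1}t)$. We only have to check that $r_k\in\BC[t^d]$ when
$\sigma k=k$, that is, that the order $m$ of $\phi_k$ at $t=0$ is divisible
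by $d$. The lowest coefficients of all the $\phi_l$ define a $\sigma$-fixed
point of the flag variety. By the Bruhat decomposition it is represented by
some $g\in(G')^\sigma$. So the lowest coefficient of $\phi_k$ is a multiple
of $gv_k$, and is fixed by $\sigma$. Now
$\sigma\phi_k(\zeta^{-1}t)=\phi_k(t)$ gives $\zeta^m=1$.
\end{proof}

\subsection{Generic points}
Let $\BA^\alpha_\gen\subset\BA^\alpha$ be the dense open set where
$\prod_{k\in I'}p_k$ has simple roots, and let $Z^\alpha_\gen$ be its
preimage in $Z^\alpha$. Put $Q_i=P_i\,\chi_{k_i}(u)$. This is a polynomial in
$t^{d_i}$ of degree less than $a_i$, and its coefficients have $T$-weight
$\alpha_i$.

\begin{Lem}\label{L:gen}
The map $(P,u)\mapsto(P_i,Q_i)_{i\in I}$ is an isomorphism
$Z^\alpha_\gen\simeq\BA^\alpha_\gen\times\BA^{\sum a_i}$. A point of
$Z^\alpha_\gen$ lies in $\oZ^\alpha$ if and only if $P_i$ and $Q_i$ are
coprime for all $i$.
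\end{Lem}

\begin{proof}
Fix $P\in\BA^\alpha_\gen$. Let $u\in N_-(\BC(t))$ satisfy $u(\infty)=1$; we
do not yet require it to be invariant. We determine when all the
$\phi_k=uPv_k$ are regular at a point $w\in\BA^1$. If $w$ is not a root of
any $p_k$, this means that $u$ is regular at $w$, and then all
$\phi_k(w)\neq0$.

Suppose $p_k(w)=0$. Write $u=u'\exp(cf_k)$, where $c=\chi_k(u)$ and
$u'\in\ker\chi_k$. Then
\[
\phi_k=p_k\,u'(v_k+cf_kv_k),\qquad \phi_l=p_l\,u'v_l\quad(l\neq k).
\]
The unipotent group $\ker\chi_k$ acts freely on the orbit of
$(v_l)_{l\ne k}$, so its orbit map is a closed embedding. Hence the
condition is that $u'$ is regular at $w$ and $c$ has at most a simple pole,
with residue $y_w$, say. Equivalently,
\begin{equation}\label{E:local}
u\exp\bigl(-y_wf_k/(t-w)\bigr)\ \text{ is regular at }w.
\end{equation}
There is no defect at $w$ if and only if $y_w\neq0$.

For any numbers $y_w$ there is exactly one $u$ satisfying all these
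conditions. Indeed, \eqref{E:local} prescribes the principal part at $w$ of
each root component of $\log u$ in terms of $y_w$ and the components of
smaller height. A rational function vanishing at infinity is the sum of its
principal parts. This recursion gives the coefficients of $\log u$ as
polynomials in $y_w$, $w$ and $(w-w')^{-1}$. So $u$ is a regular function of
$P$ and of the polynomials $p_k\chi_k(u)$, which are arbitrary of degree less
than $\deg p_k$. By uniqueness, $u$ is invariant if and only if
$\chi_{\sigma k}(u)(t)=\chi_k(u)(\zeta^{-1}t)$ for all $k$. Such collections
are freely parametrized by the $Q_i$.
\end{proof}

\subsection{Irreducibility}
We use the Gauss decomposition of a point without defect.

\begin{Lem}\label{L:gauss}
For $(P,u)\in\oZ^\gamma$ there is $n\in N_+(\CK)^\varsigma$ such that
$uPn\in G'[t]$.
\end{Lem}

\begin{proof}
Since the $\phi_k$ have no zeros, they define a morphism $\BA^1\to G'/N_+$.
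It lifts to $G'$, because $N_+$-torsors on $\BA^1$ are trivial. Hence the set
of $n\in N_+(\CK)$ with $uPn\in G'[t]$ is a nonempty torsor under $N_+[t]$,
and it is stable under $\varsigma$. Averaging on the successive quotients of
the central series of $N_+[t]$, which are vector spaces, we get a fixed
point.
\end{proof}

\begin{Prop}\label{P:irr}
$Z^\alpha$ is irreducible.
\end{Prop}

\begin{proof}
First we connect any two points $(P,u)$, $(P',u')$ of $\oZ^\gamma$ by an
irreducible curve. Choose $n,n'$ as in Lemma~\ref{L:gauss}, and put
$n_s=\exp((1-s)\log n+s\log n')$, $s\in\BA^1$. The multiplication map
$\ker(G'[[t^{-1}]]\to G')\times G'[t]\to G'(\CK)$ is an open embedding of
ind-schemes (the Birkhoff big cell, see \cite[Proposition~4.6]{LS}). So the
set $U$ of those $s$ for which
\[
g_st^\gamma n_s\in G'[t]\quad\text{for some }g_s\in G'[[t^{-1}]],\
g_s(\infty)=1,
\]
is open, and $g_s$ is unique and depends regularly on $s\in U$. By
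uniqueness $g_s\in G_1$. The set $U$ contains $0$ and $1$, with
$g_0=uPt^{-\gamma}$ and $g_1=u'P't^{-\gamma}$. The vectors
$\phi_k=g_st^\gamma v_k=g_st^\gamma n_sv_k$ are polynomials without zeros.
They define the required curve $U\to\oZ^\gamma$.

By Lemma~\ref{L:gen}, $\oZ^\gamma\cap Z^\gamma_\gen$ is nonempty, open and
irreducible. Every point of $\oZ^\gamma$ lies on an irreducible curve meeting
this set, so $\oZ^\gamma$ is irreducible. Thus each of the sets in
Lemma~\ref{L:strat} is irreducible and meets $Z^\alpha_\gen$. Hence the
irreducible open set $Z^\alpha_\gen$ is dense in $Z^\alpha$.
\end{proof}

\subsection{The basic representation}\label{SS:basic}
Let $L$ be the basic (level one, integrable) representation of the affine
Lie algebra $\fg'(\CK)^\varsigma\oplus\BC c$, see \cite[Chapters 6--8,
12]{Kac}. The central extension is given by a nonzero multiple of the residue
cocycle, and $c$ acts by $1$. The vacuum vector $|0\rangle$ is killed by
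$\fg'[[t^{-1}]]^\varsigma$ and generates $L$ over $\fg'[t]^\varsigma$. We have
$L=\bigoplus L(\mu,m)$, where $\mu$ is the $T$-weight and $m\ge0$ is the
energy. An element $x\otimes t^m$ raises the energy by $m$, and the subspace
of energy $0$ is $\BC|0\rangle$. The coordinate $\langle0|$ along
$|0\rangle$ spans the space of $\fg'[t]^\varsigma$-invariant functionals.

We call $\hat g\in GL(L)$ a {\em lift} of $g\in G'(\CK)^\varsigma$ if
$\hat gx\hat g^{-1}-\Ad_gx$ is a scalar for every $x\in\fg'(\CK)^\varsigma$.
A product of lifts is a lift. We need four facts.

(i) The Lie algebra of $G_1$ lowers the energy. So $G_1$ acts on $L$ by
exponentiation. This action gives lifts, and its matrix coefficients are
polynomial.

(ii) Let $x\in\fg'(\CK)^\varsigma$ have $T$-weight $\theta\neq0$. Its Fourier
components are real root vectors. They commute, since $2\theta$ is not a
root, and almost all of them kill any given vector. So $x$ is locally
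nilpotent on $L$, and $\exp x$ is a lift. Taking products, we see that any
$n\in N_+(\CK)^\varsigma$ has a lift $\hat n$ such that $\hat n^{-1}-1$
strictly raises $T$-weights.

(iii) The loop $t^{\alpha_i}$ is a product of two elements of the form
$\exp(e)\exp(-f)\exp(e)$, for the $\mathfrak{sl}_2$-triples containing
$e=\sum_re_{\sigma^rk_i}(\zeta^{-r}t)^{d_i}$ and $e=-\sum_re_{\sigma^rk_i}$,
where $0\le r<|i|$. Their lifts permute the weight spaces of $L$ by two
reflections whose product is the translation by $\alpha_i$
\cite[Lemma~3.8, (6.5.2)]{Kac}. So each $t^\gamma$ has a lift
$\hat t^\gamma$ with
\[
\hat t^\gamma L(\mu,m)=
L\bigl(\mu+\gamma,\ m+(\mu,\gamma)+(\gamma,\gamma)/2\bigr).
\]
Therefore $|\gamma\rangle:=\hat t^\gamma|0\rangle$ spans the subspace of
lowest energy among the vectors of weight $\gamma$, and this energy is
$(\gamma,\gamma)/2$. The coordinate along $|\gamma\rangle$ is
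$\langle\gamma|:=\langle0|(\hat t^\gamma)^{-1}$.

(iv) If $\hat g$ is a lift of $g\in G'[t]^\varsigma$, then
$\langle0|\hat g=C\langle0|$ with $C\ne0$. Indeed, $\Ad_g$ preserves
$\fg'[t]^\varsigma$, so this Lie algebra acts on $\langle0|\hat g$ by a
character. The character is trivial because
$[\check\fg,\fg'[t]^\varsigma]=\fg'[t]^\varsigma$.

\subsection{Tau functions}
Define a polynomial function on $N_1$ by
$F_\beta(u)=\langle0|u|\beta\rangle$. By (iii), its character is
$q^{(\beta,\beta)/2}z^\beta$. Any function on $N_1$ will also be regarded as
a function on every $Z^\gamma$.

\begin{Prop}\label{P:tau}
Let $\beta\in Y_+$.

{\rm a)} For every $f\in\BC[\BA^\beta]$ there is a polynomial function
$\tau_f$ on $N_1$ which vanishes on $Z^\gamma$ unless $\gamma\ge\beta$, and
equals $F_\beta(u)f(P)$ on $Z^\beta$.

{\rm b)} The zero set of $F_\beta$ in $Z^\beta$ is
$Z^\beta\setminus\oZ^\beta$. On $Z^\beta_\gen$ the function $F_\beta$ has
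simple zeros.
\end{Prop}

\begin{proof}
Let $(P,u)\in\oZ^\gamma$, and write $P=ht^\gamma$ with $h\in T_1$. Choose $n$
as in Lemma~\ref{L:gauss}. By (iv),
$\langle0|uh\hat t^\gamma\hat n=C\langle0|$ with $C\neq0$. So for any
$\xi\in L$ of weight $\beta$,
\[
\langle0|u\xi\rangle=C\,\langle0|\hat n^{-1}\eta\rangle,\qquad
\eta=(\hat t^\gamma)^{-1}h^{-1}\xi .
\]
The vector $\eta$ has weight $\beta-\gamma$. Hence, by (ii),
\begin{equation}\label{E:key}
\langle0|u\xi\rangle=0\ \text{ unless }\gamma\ge\beta,\qquad
\langle0|u\xi\rangle=C\,\langle\beta|h^{-1}\xi\rangle\ \text{ if }\gamma=\beta.
\end{equation}

Let $\gamma=\beta$. Since $T_1$ fixes $|\beta\rangle$, we get
$F_\beta(u)=C\neq0$. Next take $\xi=y_1\cdots y_m|\beta\rangle$, where
$y_j\in(t\,\mathfrak t'[t])^\varsigma$ and
$\mathfrak t'=\operatorname{Lie}T'$. The commutators $[y_j,\log h]$ are
scalars, $h^{-1}y_jh=y_j+[y_j,\log h]$, and $\langle\beta|y_j=0$. Therefore
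\[
\langle0|u\xi\rangle=F_\beta(u)\prod_j[y_j,\log h].
\]
The cocycle pairs $(t\,\mathfrak t'[t])^\varsigma$ nondegenerately with
$\operatorname{Lie}T_1$. So among the functions $P\mapsto[y,\log h]$ we find
all the coefficients of the series $\log(t^{-\deg_tP_i}P_i)$. Up to nonzero
factors these are the power sums of the roots of $P_i$, viewed as a
polynomial in $t^{d_i}$, and they generate $\BC[\BA^\beta]$. Thus for every
$f$ there is $\xi$ of weight $\beta$ such that
$\tau_f(u):=\langle0|u\xi\rangle$ equals $F_\beta(u)f(P)$ on $\oZ^\beta$.

By Lemma~\ref{L:strat}, the $u$-component of a point of
$Z^\gamma\setminus\oZ^\gamma$ comes from some $\oZ^{\gamma'}$ with
$\gamma'<\gamma$. So \eqref{E:key} shows that $\tau_f$ vanishes on $Z^\gamma$
unless $\gamma\ge\beta$, and that both $\tau_f$ and $F_\beta$ vanish on
$Z^\beta\setminus\oZ^\beta$. This proves a) and the first claim of b).

By Lemma~\ref{L:gen}, a fiber of $Z^\beta_\gen\to\BA^\beta_\gen$ is a vector
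space whose coordinates are the values of the $Q_i$ at the roots of the $P_i$
(in the variable $t^{d_i}$). On it $F_\beta$ vanishes exactly along the
coordinate hyperplanes, so it is a nonzero multiple of a monomial with
positive exponents. The product of all the coordinates already has $T$-weight
$\beta$. Hence all the exponents are $1$.
\end{proof}

\section{Fermionic formula}\label{S:ferm}

\subsection{The filtration by defect}
Let $A_\alpha=\BC[Z^\alpha]$. It is a domain by Proposition~\ref{P:irr}. Its
normalization $\tA_\alpha$ is a finite $A_\alpha$-module with an action of
$T\times\Gm$. So the characters of both rings are well defined series in $q$.

For $\beta\le\alpha$ put
\[
S_\beta=Z^\beta\times\BA^{\alpha-\beta},\qquad
S_{\beta,\gen}=\iota_\beta^{-1}(Z^\alpha_\gen),\qquad
B_\beta=\BC[\BA^{\alpha-\beta}].
\]
The set $S_{\beta,\gen}$ is nonempty and open in
$Z^\beta_\gen\times\BA^{\alpha-\beta}$, so it is smooth. An element of
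$\tA_\alpha$ is a regular function on the smooth variety $Z^\alpha_\gen$. Its
pullback to $S_{\beta,\gen}$ is integral over $\BC[S_\beta]$. Therefore
$\iota_\beta^*$ extends to a homomorphism
\[
\iota_\beta^*\colon\tA_\alpha\to\tA_\beta\otimes B_\beta .
\]

Choose a total order $\prec$ on $\{\beta:0\le\beta\le\alpha\}$ refining the
partial order, and put
\[
K_\beta=\bigcap_{\gamma\prec\beta}\ker\iota_\gamma^*\subset\tA_\alpha .
\]
Since $K_0=\tA_\alpha$ and $\iota_\alpha$ is the identity, the ideals
$K_\beta$ form a finite filtration of $\tA_\alpha$ with graded pieces
$\iota_\beta^*(K_\beta)$. The induced filtration of $A_\alpha$ has graded
pieces $\iota_\beta^*(K_\beta\cap A_\alpha)$.

\begin{Prop}\label{P:squeeze}
We have
\[
F_\beta\cdot(A_\beta\otimes B_\beta)\ \subset\ \iota_\beta^*(K_\beta\cap A_\alpha),
\qquad
\iota_\beta^*(K_\beta)\ \subset\ F_\beta\cdot(\tA_\beta\otimes B_\beta).
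\]
\end{Prop}

\begin{proof}
If $\gamma\prec\beta$, then $\gamma\not\ge\beta$. So by
Proposition~\ref{P:tau}a) every $\tau_f$, $f\in\BC[\BA^\beta]$, lies in
$K_\beta\cap A_\alpha$, and $\iota_\beta^*\tau_f=F_\beta f$. Thus
$\iota_\beta^*(K_\beta\cap A_\alpha)$ contains
$F_\beta\cdot\BC[\BA^\beta]\cdot\iota_\beta^*(A_\alpha)$. The ring
$\BC[\BA^\beta]\cdot\iota_\beta^*(A_\alpha)$ contains the coefficients of
$P$, of $\log u$ and of $PR$. It also contains those of $R$, by long division
of monic polynomials. By \eqref{E:generators} it is all of
$A_\beta\otimes B_\beta$. This proves the first inclusion.

Now let $\varphi\in K_\beta$, and let $D\subset S_\beta$ be the zero set of
$F_\beta$. By Proposition~\ref{P:tau}b) and Lemma~\ref{L:strat}, $D$ is the
union over $\gamma<\beta$ of the images of the irreducible varieties
$Z^\gamma\times\BA^{\beta-\gamma}\times\BA^{\alpha-\beta}$. This has two
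consequences.

First, $\iota_\beta(D)$ lies in the union of the images of the
$\iota_\gamma$, $\gamma<\beta$. So $\iota_\beta^*\varphi$ vanishes on
$D\cap S_{\beta,\gen}$. As $F_\beta$ has simple zeros there, the ratio
$\iota_\beta^*\varphi/F_\beta$ is regular on $S_{\beta,\gen}$.

Second, each of these irreducible images meets $S_{\beta,\gen}$: take $u=1$
and generic polynomials. So $D\setminus S_{\beta,\gen}$ has codimension at
least two in $S_\beta$.

Thus $\iota_\beta^*\varphi/F_\beta$ is regular on the normalization of
$S_\beta$ away from codimension two. Hence it lies in
$\tA_\beta\otimes B_\beta$.
\end{proof}

\subsection{Proof of Theorem~\ref{T:main}}
Put $c_\beta=q^{(\beta,\beta)/2}z^\beta/(q)_{\alpha-\beta}$, the character of
$F_\beta B_\beta$. Proposition~\ref{P:squeeze} gives coefficientwise
inequalities
\begin{equation}\label{E:squeeze}
\sum_{0\le\beta\le\alpha}c_\beta\ch A_\beta\ \le\ \ch A_\alpha\ \le\
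\ch\tA_\alpha\ \le\ \sum_{0\le\beta\le\alpha}c_\beta\ch\tA_\beta .
\end{equation}
We have $A_0=\tA_0=\BC$. Let $\alpha>0$, and assume by induction that
$A_\beta=\tA_\beta$ for all $\beta<\alpha$. Then
$\delta=\ch\tA_\alpha-\ch A_\alpha$ satisfies
\[
0\le\delta\le q^{(\alpha,\alpha)/2}z^\alpha\,\delta .
\]
Since $(\alpha,\alpha)>0$, the terms of lowest degree in $q$ show that
$\delta=0$. So $A_\alpha$ is normal, and all the inequalities in
\eqref{E:squeeze} are equalities. This is the recursion \eqref{E:ferm}, and
therefore $\ch A_\alpha=\CJ_\alpha$. \qed

\section{$q$-Whittaker functions and twisted Weyl modules}\label{S:whit}

\subsection{Recollections}\label{SS:known}
For $\gamma=\sum c_i\alpha_i$ put $x^\gamma=\prod x_i^{c_i}$. For $\mu\in X$
put $q^\mu=(q_i^{\mu_i})_{i\in I}$. The Toda operators have the form
\[
(\CM_f\Psi)_\lambda=\sum_{\mu\in X}c_{f,\mu}(q^\lambda)\,\Psi_{\lambda+\mu},
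\]
a finite sum with $c_{f,\mu}\in\BC(q)[x_i^{\pm1}]$. The only thing we use
about them is that the fermionic series is a common eigenfunction
\cite{Et,Sev,ferm}:
\begin{equation}\label{E:toda}
\sum_\mu c_{f,\mu}(x)\,z^\mu J(q^\mu x)=f(z)J(x),\qquad
J(x)=\sum_{\gamma\in Y_+}x^\gamma\CJ_\gamma(q^{-1},z^{-1}).
\end{equation}
This is the normalization of the Toda system that underlies \cite{BF12,BF}.
For $\mathfrak{sl}_2$ it makes c) read
$(1-q^{n+1})\Psi_{n+1}+\Psi_{n-1}=(z^\omega+z^{-\omega})\Psi_n$.

Let $m_\lambda\in\BC[X]^W$ be the orbit sum of a dominant weight $\lambda$.
Put $\Delta(z)=\prod_{\theta>0}(z^\theta;q^{(\theta,\theta)/2})_\infty$, the
product over the positive roots, and
\[
\langle f,g\rangle=\CT\bigl(f(z)g(z^{-1})\Delta(z)\Delta(z^{-1})\bigr),
\]
where $\CT$ is the constant term in $z$. The $q$-Hermite polynomial
$H_\lambda$ is the Macdonald polynomial at $t=0$. It is the unique element of
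$m_\lambda+\sum_{\mu<\lambda}\BC((q))m_\mu$ orthogonal to all $m_\mu$ with
$\mu<\lambda$.

The local Weyl module over the twisted current algebra is a level one
Demazure module \cite{FK}, whose character is $H_\lambda$ \cite{Ion}. The
global Weyl module is free over a polynomial ring with character
$1/b_\lambda$, and its fiber at the origin is the local one \cite[\S9]{CIK};
see also \cite{CI}. Thus
\begin{equation}\label{E:weyl}
\ch D^\tw(\lambda)=H_\lambda,\qquad \ch\CW^\tw(\lambda)=H_\lambda/b_\lambda .
\end{equation}
These results predate \cite{BF} and are quoted there. They do not involve
the operators $\CM_f$; what has to be proved is that $H_\lambda/b_\lambda$
solves c).

\subsection{Uniqueness}
We work in the ring $\BC[X]((q))$. We shall use Euler's identities
\[
\sum_\gamma\frac{x^\gamma}{(q)_\gamma}=\prod_i\frac1{(x_i;q_i)_\infty},\qquad
E(x):=\sum_\gamma\frac{x^\gamma}{(q^{-1})_\gamma}=\prod_i(q_ix_i;q_i)_\infty .
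\]

\begin{Lem}\label{L:triang}
For every dominant $\nu$ there is
$\Pi_\nu\in m_\nu+\sum_{\mu<\nu}\BC(q)m_\mu$ such that any family
$\Phi_\lambda\in\BC[X]((q))$ satisfying {\rm a)} and {\rm c)} has
$b_\nu\Phi_\nu=\Pi_\nu\Phi_0$.
\end{Lem}

\begin{proof}
By \eqref{E:ferm}, the coefficients of $J(x)$ expand as power series in the
$z^{-\alpha_i}$ over $\BC(q)$, and the constant term of this expansion is
$E(x)$. Take $f=m_\nu$ in \eqref{E:toda}. If $\mu$ is maximal with
$c_{f,\mu}\ne0$, then $z^\mu$ occurs on the left, so $\mu\le\nu$. Hence only
shifts $\mu\le\nu$ occur in $\CM_f$. The coefficient of $z^\nu$ then gives
\[
c_{f,\nu}(x)=E(x)/E(q^\nu x)=\prod_i(q_ix_i;q_i)_{\nu_i}.
\]
So equation c) at $\lambda=0$ reads
$b_\nu\Phi_\nu+\sum_{\mu<\nu}c_{f,\mu}(1)\Phi_\mu=m_\nu\Phi_0$. The lemma
follows from a) by induction on $\nu$.
\end{proof}

\subsection{A solution}
Let $\rho\in X$ be given by $\rho_i=1$ for all $i$. Multiply \eqref{E:ferm}
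by $\prod_i(q_ix_i)^{a_i}$ and sum over $\alpha$. Euler's identities give
\[
\sum_\beta x^\beta q^{(\beta,\beta)/2+(\beta,\rho)}z^\beta\CJ_\beta
=E(x)\sum_\alpha x^\alpha q^{(\alpha,\rho)}\CJ_\alpha .
\]
This says that the coefficients on the left satisfy \eqref{E:ferm} with
$q,z$ inverted. Hence they are the $\CJ_\beta(q^{-1},z^{-1})$. Iterating
\eqref{E:ferm}, we obtain for all $\lambda\in X$
\begin{equation}\label{E:psi}
\psi_\lambda:=z^\lambda J(q^\lambda)=
z^\lambda\sum_{\beta_1\ge\beta_2\ge\cdots}q^{(\beta_1,\lambda+\rho)}
\prod_{j\ge1}\frac{q^{(\beta_j,\beta_j)/2}z^{\beta_j}}{(q)_{\beta_j-\beta_{j+1}}},
\end{equation}
where the $\beta_j\in Y_+$ are eventually zero. The sum converges in
$\BC[X]((q))$, since the form is positive definite. By \eqref{E:toda}, $\psi$
satisfies c). Hence so does
\begin{equation}\label{E:Phi}
\Phi_\lambda:=\sum_{w\in W}w\bigl(\psi_\lambda/\Delta(z^{-1})\bigr).
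\end{equation}
Note that $\Delta(z^{-1})$ is the Weyl denominator
$\prod_{\theta>0}(1-z^{-\theta})$ times a unit. So Weyl's character formula
shows that $\Phi_\lambda\in\BC[X]^W((q))$. We also have
\begin{equation}\label{E:Phi2}
\Phi_\lambda\,\Delta(z)\Delta(z^{-1})=\sum_{w\in W}w\bigl(\psi_\lambda\Delta(z)\bigr).
\end{equation}
Condition a) for $\Phi$ will follow from a statement in rank one.

\begin{Lem}\label{L:rankone}
For a partition $n=(n_1\ge n_2\ge\cdots)$ put
\[
S_n(y)=\sum_{l_1\ge l_2\ge\cdots}\ \prod_{j\ge1}
\frac{q^{l_j(l_j-n_j)}y^{l_j}}{(q;q)_{l_j-l_{j+1}}},
\]
the sum over all partitions $l$. Then $(qy;q)_\infty S_n(y)$ is a polynomial
$R(y)$, and $R(y)=y^{|n|}R(y^{-1})$.
\end{Lem}

\begin{proof}
The coefficient of each power of $y$ is a rational function of $q$. So we may
take $q=1/p$ with $p$ prime. Let $M,N$ be the finite abelian $p$-groups whose
types are conjugate to $l,n$. By \cite[II.1]{Mac},
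\[
|\Aut M|=p^{\sum l_j^2}\prod_j(q;q)_{l_j-l_{j+1}},\qquad
|\Hom(N,M)|=p^{\sum n_jl_j}.
\]
Thus $S_n=\sum_My^{\ell(M)}|\Hom(N,M)|/|\Aut M|$, where $\ell$ is the length.
Sort the homomorphisms by their kernel $N'$ and the isomorphism class $C$ of
their cokernel. Counting extensions of $C$ by $N/N'$, we see that the total
weight of those with given $N'$ and $C$ is
\[
\frac{y^{\ell(N/N')+\ell(C)}\,|\Ext^1(C,N/N')|}{|\Hom(C,N/N')|\,|\Aut C|}
=\frac{y^{\ell(N/N')+\ell(C)}}{|\Aut C|}.
\]
Hence $S_n=S_0\sum_{N'\subset N}y^{\ell(N/N')}$. Here $S_0=1/(qy;q)_\infty$
by Hall's identity \cite{Ha,CL}. The last sum has the required symmetry by
Pontryagin duality.
\end{proof}

\begin{Prop}\label{P:vanish}
If $\lambda$ is not dominant, then $\Phi_\lambda=0$.
\end{Prop}

\begin{proof}
Let $\lambda_i<0$. In \eqref{E:psi} write $\beta_j=l_j\alpha_i+\beta'_j$,
where $\beta_j'$ does not involve $\alpha_i$, and fix the $\beta'_j$. The
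numbers
\[
n_j=-(\alpha_i,\beta'_j)/d_i-\delta_{j1}(\lambda_i+1)
\]
form a partition. The sum over the $l_j$ contributes to $z^\rho\psi_\lambda$
the term $z^\nu S_n(z^{\alpha_i})$, times a function of $q$. Here $S_n$ is
taken with base $q_i$, and $\nu=\lambda+\rho+\sum\beta'_j$, so that
$\nu_i=-|n|$. By Lemma~\ref{L:rankone}, the product
$z^\rho\psi_\lambda\cdot(q_iz^{\alpha_i};q_i)_\infty$ is therefore invariant
under the simple reflection $s_i$.

The remaining factors of $\psi_\lambda\Delta(z)$ are
$z^{-\rho}(1-z^{\alpha_i})$, which changes sign under $s_i$, and a product
over the positive roots other than $\alpha_i$, which is invariant. So
$\psi_\lambda\Delta(z)$ changes sign under $s_i$, and \eqref{E:Phi2} vanishes.
\end{proof}

\subsection{Proof of Theorem~\ref{T:whit}}
The family $\Phi$ satisfies a) and c), and $\Phi_0\equiv1\bmod q$. By
Lemma~\ref{L:triang}, $\Psi_\lambda=\Phi_\lambda/\Phi_0$ is the unique
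solution of a), b), c). For dominant $\lambda$ it equals
$\Pi_\lambda/b_\lambda$, and $\Pi_\lambda\in\BC[X][[q]]$. In view of
\eqref{E:weyl}, it remains to show that $\Pi_\lambda=H_\lambda$.

We first check that $\Phi_0$ does not depend on $z$. Work modulo $q^N$, and
take all the $\lambda_i$ large. Then $\psi_\lambda\equiv z^\lambda$. By
\eqref{E:Phi}, $\Phi_\lambda$ is a combination of Weyl characters with highest
weights $\lambda-\beta$, where $\beta$ runs over a finite subset of $Y_+$
depending only on $N$. These highest weights are dominant, so all the weights
of $\Phi_\lambda$ are $\le\lambda$. If $\eta$ is a maximal weight of $\Phi_0$,
then $z^{\lambda+\eta}$ occurs in $\Pi_\lambda\Phi_0=b_\lambda\Phi_\lambda$,
whence $\eta\le0$. Being $W$-invariant, $\Phi_0$ is thus constant modulo
$q^N$. This holds for all $N$, so $\Phi_0\in\BC[[q]]$.

Finally, by \eqref{E:Phi2},
\[
\langle\Phi_\lambda,m_\mu\rangle=
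|W|\,\CT\bigl(\psi_\lambda\,\Delta(z)\,m_\mu(z^{-1})\bigr).
\]
All the weights of $\psi_\lambda\Delta(z)$ are $\ge\lambda$, and all those of
$m_\mu$ are $\le\mu$. So the right hand side vanishes for $\mu<\lambda$. Since
$\Pi_\lambda$ is a multiple of $\Phi_\lambda$ by a scalar, it has the defining
properties of $H_\lambda$. \qed

\end{document}
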